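# The exact existence threshold for approximate pure Nash equilibria in weighted congestion games

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every $d$, we determine the least $\alpha$ such that all weighted congestion games with polynomial costs of degree at most $d$ have an $\alpha$-approximate pure Nash equilibrium. It is
$$\alpha_d=\max_{t\ge0}\frac{(d+1)(1+t)^d+t^{d+1}}{d+(1+t)^{d+1}}=d-2\ln d+o(1).$$
The best previous lower bound was $\Omega(\sqrt d/\log d)$. We also determine the exact threshold for $n$ players with arbitrary nondecreasing costs, which is asymptotic to $n/\ln n$. The existence proofs use potentials resembling a construction of Mosenzon and Vakilian for stable clustering.

## 1. Introduction

A *weighted congestion game* has finitely many players and resources. Player $i$ has a weight $w_i>0$ and a nonempty set of strategies, each a set of resources. Write $w(S)=\sum_{i\in S}w_i$. Resource $e$ has a nonnegative, nondecreasing cost function $c_e$. If $S_e(s)$ is the set of users of $e$ in the profile $s$, then player $i$ pays
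$$C_i(s)=\sum_{e\in s_i}c_e\big(w(S_e(s))\big).$$

For $\alpha\ge1$, a move of player $i$ from $s$ to $s'$ is *$\alpha$-improving* if $C_i(s)>\alpha C_i(s')$. A profile with no such move is an *$\alpha$-equilibrium*. A game has *degree $d$* if all its costs are polynomials of degree at most $d$ with nonnegative coefficients.

Unweighted games always have exact equilibria [R], but weighted games of degree 2 need not. We ask how large $\alpha$ must be to guarantee existence.

### Previous results

For degree $d$, existence was proved for $\alpha=d!$ by Caragiannis, Fanelli, Gravin and Skopalik [CFGS]. Hansknecht, Klimm and Skopalik [HKS] improved this to $d+1$, and to $4/3$ for $d=2$. The best upper bound, usually quoted as $d$, is due to Caragiannis and Fanelli [CF, Theorem 2]. Its precise form is
$$\rho_d=\max_{1\le k\le d}\ \sup_{t\ge0}\frac{(k+1)(1+t)^k}{k+(1+t)^{k+1}-t^{k+1}}\le d.$$

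The best lower bound is $\Omega(\sqrt d/\log d)$, due to Christodoulou, Gairing, Giannakopoulos, Poças and Waldmann [CGGPW]. For $d\le4$ their bounds equal those of [HKS].

For $n\ge2$ players and arbitrary nondecreasing costs, let $\kappa_n\sim n/\ln n$ be the positive root of $\kappa^n=(\kappa+1)^{n-1}$. Theorems 4 and 5 of [CGGPW] show that $n$-equilibria always exist, and that $\alpha$-equilibria need not exist for any $\alpha<\kappa_n$.

### New results

We close both gaps exactly.

**Theorem 1.** Let $d\ge2$.

1. In every game of degree $d$, every sequence of $\alpha_d$-improving moves is finite. In particular, an $\alpha_d$-equilibrium exists.
2. For every $1\le\alpha<\alpha_d$, some game of degree $d$ has no $\alpha$-equilibrium. It has rational data, two strategies per player, and only costs of the form $a_ex^d$.

Moreover, $0<\alpha_d-d^{(d-1)/(d+1)}<2^{-d-1}$, so $\alpha_d=d-2\ln d+o(1)$.

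| $d$ | 2 | 3 | 4 | 10 | 100 |
|---|---|---|---|---|---|
| previous lower bound | 1.054 | 1.107 | 1.153 | 1.348 | 2.502 |
| **threshold $\alpha_d$** | **1.306** | **1.759** | **2.309** | **6.579** | **91.28** |
| previous upper bound $\rho_d$ | 1.333 | 1.785 | 2.326 | 6.579 | 91.28 |

The entries are rounded. The large quantitative improvement is in the lower bound. The upper bound improves only slightly, but it does so for every $d\ge2$: subtracting $t^{d+1}$ from the numerator and denominator of the optimal fraction shows that $\alpha_d<\rho_d$.

**Theorem 2.** In every game with $n\ge2$ players and nondecreasing costs, every sequence of $\kappa_n$-improving moves is finite. Hence $\kappa_n$ is the exact existence threshold for $n$ players.

Section 5 of [CGGPW] proves the following for fixed $d\ge2$ and $\alpha\ge1$: if some game of degree $d$ with rational data has no $\alpha$-equilibrium, then deciding whether a given game of degree $d$ has one is NP-hard. Theorem 1 therefore gives a complete dichotomy.

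**Corollary 3.** For fixed $d\ge2$, deciding whether a game of degree $d$ has an $\alpha$-equilibrium is NP-hard when $1\le\alpha<\alpha_d$. When $\alpha\ge\alpha_d$, the answer is always yes.

As in [CGGPW], strategies are arbitrary sets of resources. We do not claim the lower bound for paths in a network, nor polynomial-time convergence.

### Method

Mosenzon and Vakilian [MV] obtain stable clusterings from set functions whose marginal values lie between an individual's cost and $\alpha$ times that cost. The corresponding criterion for congestion games is known [CF, GP]. We state it with arbitrary player multipliers.

**Lemma 4.** Fix numbers $\lambda_i>0$. Suppose that each resource $e$ has a set function $\Phi_e$ with
$$\lambda_i\,c_e(w(S))\le\Phi_e(S)-\Phi_e(S-i)\le\alpha\lambda_i\,c_e(w(S))\qquad\text{whenever }i\in S.\tag{1}$$
Then every sequence of $\alpha$-improving moves is finite.

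*Proof.* Consider $\sum_e\Phi_e(S_e(s))$. Removing player $i$ from her old resources lowers it by at least $\lambda_iC_i(s)$. Adding her to the new ones raises it by at most $\alpha\lambda_iC_i(s')$. So each $\alpha$-improving move strictly lowers it, and there are finitely many profiles. ∎

For fixed multipliers, (1) is preserved under nonnegative linear combinations of cost functions.

Our way to construct $\Phi_e$ resembles one in [MV]. For median stability, they define the potential of a set as the value of a *maximum tour* through it. Inserting an element into an optimal tour gives the lower inequality. Deleting an element and repairing the tour gives the upper one. We use a maximum tour through load levels in Section 3, and a maximum knapsack packing in Section 5. Section 4 shows that no existence argument can beat the factor given by the tour potential.

## 2. The constant $\alpha_d$

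Put
$$N(t)=(d+1)(1+t)^d+t^{d+1},\qquad D(t)=d+(1+t)^{d+1},\qquad \beta_d=d^{(d-1)/(d+1)}.$$

The ratio $N/D$ comes from a cycle on one resource of cost $x^d$. A player of weight 1 enters, followed by infinitesimal players of total weight $t$. The heavy player then leaves, followed by the light ones. The weighted costs at entry total $D(t)/(d+1)$, and those at exit total $N(t)/(d+1)$.

**Lemma 5.** Let $d\ge2$.

- (a) $13/10\le\alpha_2\le4/3$, and $\alpha_d(1-2^{-d})\ge d/2$ for $d\ge3$.
- (b) The maximum defining $\alpha_d$ is attained at some $m\in(0,1)$.
- (c) $\beta_d<\alpha_d<\beta_d+2^{-d-1}$, and $\alpha_d<\alpha_{d+1}$.
- (d) $\alpha_dm^d\le1$.

*Proof.* (a) For $d=2$ we have $N/D=1+3t/(3+3t+3t^2+t^3)$. This is at most $4/3$, and it equals $13/10$ at $t=1$. For $d\ge3$, the inequality $(1-2^{-d})N(1)/D(1)\ge d/2$ rearranges to $4^d\ge2^d(d+d^2/2)+1$. This follows from $2^{d+1}\ge(d+1)^2$.

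(b) The ratio $N/D$ equals 1 at $t=0$ and tends to 1 at infinity. By the proof of (a), it exceeds $d/2+2^{-d}>1$ at $t=1$. So the maximum is attained at some $m>0$, where
$$\alpha_d=\frac{N'(m)}{D'(m)}=d\sigma+(1-\sigma)^d,\qquad\sigma=\frac1{1+m}.$$
The right side increases with $\sigma\in[0,1]$. Hence $\sigma>1/2$, that is, $m<1$. This also shows that $\alpha_d\le d$.

(c) Differentiation shows that $(d+1)(1+t)^d/D(t)$ is maximal when $(1+t)^{d+1}=d^2$, with value $\beta_d$. The remaining term $t^{d+1}/D(t)$ is positive for $t>0$ and is less than $2^{-d-1}$ at $t=m$. This gives the two bounds.

For monotonicity, put $\eta=(d-1)/(d+1)\in[1/3,1)$. Since $(d+1)^{1/(d+1)}<3/2$,
$$\beta_{d+1}-\beta_d\ge(d+1)^\eta-d^\eta\ge\eta(d+1)^{-2/(d+1)}>\tfrac4{27}>2^{-d-1}.$$

(d) Eliminating $(1+m)^{d+1}$ from $\alpha_dD(m)=N(m)$ and $\alpha_dD'(m)=N'(m)$ gives
$$d\alpha_d=(1+m)^d-m^d.$$
For $d=2$ this gives $m\le5/6$, so $\alpha_2m^2\le25/27$. For $d=3$, part (c) gives $\alpha_3<1.8$, hence $m<0.82$, and $1.8\cdot0.82^3<1$.

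For $d\ge4$, use $1+m\ge2\sqrt m$ and $m<1$ to get $d\alpha_d\ge(2^d-1)m^{d/2}$. Thus
$$\alpha_dm^d\le\frac{\alpha_d^3d^2}{(2^d-1)^2}.$$
This is at most 1 for $d=4,5,6,7$, because (c) gives $\alpha_d<2.4,\,3,\,4,\,5$ respectively. For $d\ge8$, use $\alpha_d\le d$ and $d^5\le(2^d-1)^2$. ∎

## 3. Existence: a maximum-tour potential

**Proposition 6.** For $d\ge2$ and any positive weights, there is a set function $\Phi$ with
$$w_i\,w(S)^d\le\Phi(S)-\Phi(S-i)\le\alpha_d\,w_i\,w(S)^d\qquad(i\in S).$$

This implies Theorem 1(1) by Lemma 4 with $\lambda_i=w_i$. Monomials of degree $2\le k\le d$ are covered because $\alpha_k\le\alpha_d$. For degrees 0 and 1, the functions $w(S)$ and $\frac12\big(w(S)^2+\sum_{i\in S}w_i^2\big)$ satisfy (1) with factor 1.

### 3.1 Scalar inequalities

In this section $\alpha=\alpha_d$. Let $\mu=6/5$ if $d=2$, and $\mu=1$ if $d\ge3$. With $z_+=\max(z,0)$, define
$$F(z)=\frac{(z_+)^{d+1}}{d+1},\qquad P(b,z)=(\alpha-1)\big(F(b)-F(z)\big)_+,$$
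$$G(w,z)=wz^d-\alpha\big(F(z)-F(z-w)\big),$$
$$H(w,z)=wz^d-\big(F(z)-F(z-w)\big)=G(w,z)+P(z,z-w).$$
The function $P$ is nondecreasing in its first argument and satisfies $P(a,c)\le P(a,b)+P(b,c)$.

**Lemma 7.** Let $w>0$ and $x,z\ge0$.

- (i) $H(w,z)$ is nondecreasing in $z$, and $H(v,z)\le\frac vwH(w,z)$ for $0<v\le w$.
- (ii) $H(w,w+x)\ge H(w,w)+(d-1)xw^d$.
- (iii) $H(w,z)\le\alpha H(w,w)+(\alpha-1)F(z)$.
- (iv) $G(w,\cdot)$ is nonincreasing on $[(1+\mu)w,\infty)$.
- (v) $H(w,w+\mu x)\le\alpha H(w,w+x)$.

*Proof.* (i) We have $H(w,z)=\int_0^w\big(z^d-(z-t)_+^d\big)\,dt$. The integrand is nondecreasing in both $z$ and $t$.

(ii) The same formula shows that $H(w,\cdot)$ is convex on $[w,\infty)$. Its derivative at $w$ is $(d-1)w^d$.

(iii) For $z\le w$, use (i). Otherwise scale to $w=1$ and write $z=1+t$. Then $H(1,z)+F(z)=N(t)/(d+1)$ and $H(1,1)+F(z)=D(t)/(d+1)$. The claim is exactly $N(t)\le\alpha D(t)$.

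(iv) With $\sigma=w/z$,
$$\partial_zG=z^d\big[d\sigma-\alpha\big(1-(1-\sigma)^d\big)\big].$$
The bracket is convex in $\sigma$ and vanishes at 0. It is nonpositive at $\sigma=1/(1+\mu)$ by Lemma 5(a). For $d=2$ this uses $13/10>22/17$.

(v) This is immediate when $\mu=1$. For $d=2$, use $H(w,w+x)=w^2(x+2w/3)$ and $1\le\mu\le\alpha$. ∎

### 3.2 Tours

A *tour* of a set $S$ of $q$ players consists of an ordering of $S$, with weights $v_1,\dots,v_q$ in that order, and real *heights* $z_l\ge v_l$. Put
$$b_0=w(S),\qquad b_l=z_l-v_l\quad(1\le l\le q),\qquad z_{q+1}=0.$$
The *value* of the tour is
$$\sum_{l=1}^qG(v_l,z_l)-\sum_{l=0}^qP(b_l,z_{l+1}).$$
So the tour starts at height $w(S)$ and ends at 0. Each player carries it from $z_l$ down to $b_l$ and earns $G$. Between players, travel upward is free and travel downward costs $P$. Travel costs of this kind go back to Gilmore and Gomory [GG].

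Let $R(S)$ be the supremum of the values of tours of $S$, so that $R(\emptyset)=0$. Define
$$\Phi(S)=\alpha F(w(S))+R(S).$$

Call a tour *normal* if $z_l\le\max\{b_{l-1},(1+\mu)v_l\}$ for $1\le l\le q$. A normal tour satisfies
$$b_l\le\max\{b_{l-1},\mu v_l\}.\tag{2}$$

Every tour can be made normal without losing value. For $l=1,\dots,q$ in turn, lower $z_l$ to the required bound if it exceeds that bound. The term $G(v_l,z_l)$ does not decrease, by (iv). The term $P(b_{l-1},z_l)$ stays zero, and $P(b_l,z_{l+1})$ does not increase.

For each ordering, the normal tours form a compact set. Hence $R(S)$ is finite and is attained by a normal tour.

### 3.3 Proof of Proposition 6

Fix $i\in S$ and write $T=S-i$, $w=w_i$, $x=w(T)$ and $W=w+x$.

**The lower inequality.** Put $i$, at height $W$, in front of an optimal tour of $T$. This shows $R(S)\ge G(w,W)+R(T)$, which is equivalent to $\Phi(S)-\Phi(T)\ge wW^d$.

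Since $wW^d\ge F(W)-F(x)$, induction gives $\Phi(S')\ge F(w(S'))$ for every set $S'$. In particular,
$$R(T)\ge-(\alpha-1)F(x).\tag{3}$$

**The upper inequality.** It is equivalent to
$$R(S)-R(T)\le\alpha H(w,W).\tag{4}$$
Take an optimal normal tour of $S$. Let $i$ have position $j$ and height $z=z_j$. All other weights are at most $x$, so normality and (2) give
$$z\le\max\{W,\ \mu x,\ (1+\mu)w\}.\tag{5}$$

*Case 1: $x\ge w$.* By (5), $z\le w+\mu x$. Delete $i$ and keep the other heights, obtaining a tour of $T$. We have
$$P(b_{j-1},z_{j+1})\le P(b_{j-1},z)+P(z,z-w)+P(z-w,z_{j+1}),$$
and lowering $b_0$ from $W$ to $x$ increases no travel cost. So the value drops by at most
$$G(w,z)+P(z,z-w)=H(w,z)\le H(w,w+\mu x)\le\alpha H(w,W),$$
by (i) and (v). This proves (4).

*Case 2: $x<w$.* By (5), $z\le(1+\mu)w$. By (2), $b_l\le\mu w$ for all $l\ge j$. Put
$$K=\frac{\alpha d+(\alpha-1)\mu^{d+1}}{d+1},\qquad\text{so that}\qquad Kv^{d+1}=\alpha H(v,v)+(\alpha-1)F(\mu v).$$

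The definitions give the identity
$$G(v_l,z_l)-P(b_{l-1},z_l)+(\alpha-1)\big(F(b_{l-1})-F(b_l)\big)=H(v_l,z_l)-P(z_l,b_{l-1}).$$
Sum it over $l>j$ and use $P(b_q,0)=(\alpha-1)F(b_q)$. Discarding the travel costs incurred before player $i$, we obtain
$$R(S)\le\sum_{l<j}G(v_l,z_l)+\big[H(w,z)-(\alpha-1)F(z)\big]+\sum_{l>j}\big[H(v_l,z_l)-P(z_l,b_{l-1})\big].$$

The middle term is at most $\alpha H(w,w)$ by (iii).

For $l<j$, let $z'=\min\{z_l,(1+\mu)v_l\}$. By (iv) and (iii),
$$G(v_l,z_l)\le G(v_l,z')\le\alpha H(v_l,v_l)+(\alpha-1)F(z'-v_l)\le Kv_l^{d+1}\le Kv_lw^d.$$

For $l>j$, use (i) and $P\ge0$, and then (iii):
$$\begin{aligned}H(v_l,z_l)-P(z_l,b_{l-1})&\le\frac{v_l}{w}\big[H(w,z_l)-P(z_l,b_{l-1})\big]\\&\le\frac{v_l}{w}\big[\alpha H(w,w)+(\alpha-1)F(b_{l-1})\big]\le Kv_lw^d.\end{aligned}$$

Thus $R(S)\le\alpha H(w,w)+Kxw^d$. By (3) and $x<w$,
$$R(S)-R(T)\le\alpha H(w,w)+\frac{\alpha d+(\alpha-1)(\mu^{d+1}+1)}{d+1}\,xw^d.$$
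The fraction is at most $\alpha(d-1)$. Indeed, for $d\ge3$ it is at most $2\alpha$. For $d=2$ it is at most $\alpha$, because $(\alpha-1)(\mu^3+1)\le2.728/3<\alpha$. Now (ii) gives (4). ∎

## 4. Nonexistence below $\alpha_d$

We prove Theorem 1(2). Each player chooses a bit. The lightest players will be forced to disagree with the heaviest player, by a device similar to one in [CGGPW]. Their choice will then propagate upward through many weight scales until it reaches the heaviest player, which is a contradiction.

The main difficulty is that a player who switches to the propagating bit may have to share resources with heavier players who have not switched. We let each resource mix many weight scales. If many of those heavier players have not switched, then the loads on the resources of still heavier players are correspondingly smaller. This bounds the total extra cost by a Riemann sum, in every profile.

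### 4.1 Parameters

Fix $1\le\alpha<\alpha_d$. By Lemma 5(b,d) and continuity, there is a rational $m\in(0,1)$ with
$$\alpha m^d\le1,\qquad\delta:=\frac{N(m)-\alpha D(m)}{d+1}>0.$$
On $[0,m]$ define
$$\psi(u)=\alpha(1+m-u)^d-u^d.$$
This function is positive and decreasing. Let $\Lambda$ be a Lipschitz constant for it, and let $I=\int_0^m\psi(u)\,du$. Integration gives
$$(1+m)^d-\alpha-I=\delta.\tag{6}$$

Choose a large integer $r$, and then a rational $\theta\in(0,1)$ close to 1, so that
$$\theta^{-r}\big(I+2\Lambda/\sqrt r\big)\le I+\delta/2.\tag{7}$$
Choose an integer $B>\alpha$ such that $mB/r$ is an integer. Finally, choose an integer $L>2r$ so large that $\gamma:=2^{d+1}B\theta^{L-2r}$ satisfies
$$\alpha\,rB\,2^d\gamma<\delta/2.\tag{8}$$

### 4.2 The game

**Players.** For $k=0,\dots,L$, level $k$ consists of $B^k$ players of weight $B^{-k}$. The single player of level 0 is the *root*. Players of levels $0,\dots,L-r$ are *heads*, and the others are *followers*. Each player has two strategies, called 0 and 1. They consist of the resources specified next.

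**Window resources.** For $k\le L-r$, a *$k$-window* is a set consisting of exactly $(m/r)B^j$ players of level $k+j$, for each $j=1,\dots,r$. Each of these levels contributes weight $(m/r)B^{-k}$, so the total weight is $mB^{-k}$. Let $\mathcal W_k$ be the set of all $k$-windows.

For each head $h$ of level $k$, each $A\in\mathcal W_k$ and each bit $b$, there is a resource $(h,A,b)$ with cost function
$$x\longmapsto\frac{\theta^k}{|\mathcal W_k|}\,(B^kx)^d.$$
A member of $A$ uses it when playing $b$. The head $h$ uses it when playing $1-b$. We call $B^kx$ its *normalized load*, which is always at most $1+m<2$.

**Feedback resources.** Partition each of the $r$ follower levels into $B$ blocks of weight $1/B$. For each block $Q$ and bit $b$, there is a resource $(Q,b)$ with cost $\gamma x^d$. The root and the members of $Q$ each use it when playing $b$.

**Costs as a window member.** Let $p$ have level $k$, and suppose that $1\le j\le r$ and $0\le k-j\le L-r$. The number of pairs $(h,A)$ with $h$ of level $k-j$ and $p\in A\in\mathcal W_{k-j}$ is
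$$B^{k-j}\cdot|\mathcal W_{k-j}|\cdot\frac{(m/r)B^j}{B^k}=\frac mr|\mathcal W_{k-j}|.$$
Player $p$ uses one resource for each such pair. Her total cost on these resources is therefore
$$\theta^{k-j}\,\frac mr\ \mathbb E\big[(\text{normalized load})^d\big].\tag{9}$$
Here $h$ is uniform in level $k-j$ and, independently, $A$ is uniform among the $(k-j)$-windows containing $p$.

### 4.3 There is no $\alpha$-equilibrium

Suppose that $s$ is an $\alpha$-equilibrium. Exchanging the two bits is a symmetry of the game, so assume that the root plays 0.

**Every follower plays 1.** A follower playing 0 shares a feedback resource with the root, so she pays at least $\gamma$. After switching, she pays at most $\gamma B^{-d}$ on her feedback resource. By (9), she pays at most $2^d\theta^{L-2r}=\gamma/(2B)$ on window resources. Since $B,d\ge2$, the total is at most $\gamma/B<\gamma/\alpha$. So the switch would be $\alpha$-improving.

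Now let $k$ be the largest level containing a player who plays 0, and let $p$ be such a player. This level exists because the root plays 0, and $p$ is a head by the previous paragraph. Let $s'$ be the profile after $p$ switches to 1. We show that
$$\Delta:=C_p(s)-\alpha C_p(s')>0.$$

**Resources of which $p$ is the head.** All members of all $k$-windows play 1. So the normalized loads that $p$ experiences are $1+m$ before the switch and 1 after it. The contribution to $\Delta$ is
$$\theta^k\big((1+m)^d-\alpha\big).\tag{10}$$

**Resources on which $p$ is a window member.** Let $J=\min\{r,k\}$. For $1\le j\le J$, let $f_j$ be the fraction of level $k-j$ that plays 0. Put
$$u_0=0,\qquad u_j=\frac mr(f_1+\dots+f_j)\in[0,m].$$

Fix $j$ and draw $(h,A)$ as in (9). Let $U_j\in[0,m]$ be $B^{k-j}$ times the total weight of the members of $A-p$ who play 0. There are two cases.

- If $h$ plays 1, the normalized load that $p$ experiences is at least $1+U_j$ before the switch and is $m-U_j$ after it. Here $(1+U_j)^d-\alpha(m-U_j)^d\ge1-\alpha m^d\ge0$.
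- If $h$ plays 0, it is at least $U_j$ before the switch and is $1+m-U_j$ after it. Here $U_j^d-\alpha(1+m-U_j)^d=-\psi(U_j)$.

The second case has probability $f_j$ and is independent of $A$. By (9), the heads of level $k-j$ contribute to $\Delta$ at least
$$-\theta^{k-j}(u_j-u_{j-1})\,\mathbb E\psi(U_j).\tag{11}$$

We next show that $U_j$ is close to $u_j$. The window $A$ meets levels $k-j+1,\dots,k-j+r$, and no player of a level greater than $k$ plays 0. Hence $U_j=Y_0+\dots+Y_{j-1}$, where $Y_t\in[0,m/r]$ is the contribution of level $k-t$.

The variables $Y_t$ are independent. The condition $p\in A$ affects only level $k$, so $\mathbb EY_t=(m/r)f_t$ for $1\le t<j$. Therefore
$$|\mathbb EU_j-u_j|=\Big|\mathbb EY_0-\frac mrf_j\Big|\le\frac1r,\qquad\operatorname{Var}U_j\le\frac1r.$$
It follows that $\mathbb E|U_j-u_j|\le2/\sqrt r$, and so $\mathbb E\psi(U_j)\le\psi(u_j)+2\Lambda/\sqrt r$.

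Since $\psi$ is positive and decreasing, its right Riemann sum satisfies
$$\sum_{j=1}^J(u_j-u_{j-1})\psi(u_j)\le\int_0^{u_J}\psi(u)\,du\le I.$$
Using $u_J<1$ and (7), the terms (11) therefore sum to at least
$$-\theta^{k-r}\big(I+2\Lambda/\sqrt r\big)\ge-\theta^k(I+\delta/2).\tag{12}$$

**Conclusion.** By (6), (10) and (12), the window resources contribute at least $\theta^k\delta/2$ to $\Delta$.

If $k>0$, then $p$ uses no other resources, so $\Delta>0$. If $k=0$, then $p$ is the root. Her feedback cost in $s'$ is at most $rB2^d\gamma$, so $\Delta>0$ by (8).

In both cases $p$ has an $\alpha$-improving move, a contradiction. Together with Section 3 and Lemma 5(c), this proves Theorem 1. ∎

## 5. Arbitrary nondecreasing costs

We prove Theorem 2. Number the players so that $w_1\ge\dots\ge w_n$. Let $\kappa=\kappa_n$ and
$$\lambda_i=(1+1/\kappa)^{n-i}.$$
The equation defining $\kappa$ says that $\lambda_1=\kappa$. Thus $1\le\lambda_i\le\kappa$, and summing a geometric series gives
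$$\kappa+\sum_{l>i}\lambda_l=\kappa\lambda_i.\tag{13}$$

Only finitely many positive loads can occur. On these loads, a nonnegative nondecreasing cost is a nonnegative combination of step functions $\mathbf 1[x\ge\tau]$ with $\tau>0$. So it suffices to prove (1), with $\alpha=\kappa$, for one such step function.

Call a set $X\subseteq S$ *removable from $S$* if $w(S\setminus X)\ge\tau$. Writing $\lambda(X)=\sum_{l\in X}\lambda_l$, define
$$\Phi(S)=\begin{cases}0,&w(S)<\tau,\\[2pt] \kappa+\max\{\lambda(X):X\text{ is removable from }S\},&w(S)\ge\tau.\end{cases}$$

Let $i\in S$. If $w(S)<\tau$, all terms of (1) vanish. Otherwise we must show that
$$\lambda_i\le\Phi(S)-\Phi(S-i)\le\kappa\lambda_i.$$

*Case 1: $w(S-i)<\tau$.* The difference equals $\Phi(S)$, which is at least $\kappa\ge\lambda_i$. A set removable from $S$ contains no player $l\le i$, since $w_l\ge w_i$. So (13) gives $\Phi(S)\le\kappa\lambda_i$.

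*Case 2: $w(S-i)\ge\tau$.* Adding $i$ to a set removable from $S-i$ gives a set removable from $S$. This proves the lower inequality.

For the upper inequality, let $X$ be optimal for $S$. We find a set removable from $S-i$ whose value is at least $\lambda(X)-\kappa\lambda_i$.

- If $i\in X$, use $X-i$. The loss is $\lambda_i$.
- If $i\notin X$ but $X$ contains some $l<i$, use $X-l$. It is removable from $S-i$ because $w_l\ge w_i$. The loss is $\lambda_l\le\kappa\le\kappa\lambda_i$.
- Otherwise $X\subseteq\{i+1,\dots,n\}$, and we use the empty set. The loss is at most $\kappa\lambda_i$ by (13).

By Lemma 4, every sequence of $\kappa_n$-improving moves is finite. The matching nonexistence result for every $\alpha<\kappa_n$ is [CGGPW, Theorem 5]. ∎

## References

- **[CF]** I. Caragiannis and A. Fanelli. On approximate pure Nash equilibria in weighted congestion games with polynomial latencies. ICALP 2019; arXiv:1902.07173.
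- **[CFGS]** I. Caragiannis, A. Fanelli, N. Gravin and A. Skopalik. Approximate pure Nash equilibria in weighted congestion games: existence, efficient computation, and structure. *ACM Transactions on Economics and Computation* 3 (2015).
- **[CGGPW]** G. Christodoulou, M. Gairing, Y. Giannakopoulos, D. Poças and C. Waldmann. Existence and complexity of approximate equilibria in weighted congestion games. ICALP 2020; arXiv:2002.07466.
- **[GG]** P. C. Gilmore and R. E. Gomory. Sequencing a one state-variable machine: a solvable case of the traveling salesman problem. *Operations Research* 12 (1964).
- **[GP]** Y. Giannakopoulos and D. Poças. A unifying approximate potential for weighted congestion games. SAGT 2020; arXiv:2005.10101.
- **[HKS]** C. Hansknecht, M. Klimm and A. Skopalik. Approximate pure Nash equilibria in weighted congestion games. APPROX 2014, 242–257.
- **[MV]** R. Mosenzon and A. Vakilian. Scalable algorithms for individual preference stable clustering. arXiv, March 2024.
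- **[R]** R. W. Rosenthal. A class of games possessing pure-strategy Nash equilibria. *International Journal of Game Theory* 2 (1973).
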